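\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bh}{B(\HH)}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\alg}{\operatorname{Alg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Operators with and without a triangular form}
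\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Schur's theorem every matrix belongs to a triangular algebra. We show that this fails on Hilbert space, by constructing an operator which belongs to no triangular algebra in the sense of Kadison and Singer. Its fourth power has finite-rank imaginary part. We also show that every counterexample has a property of this kind: if no non-constant polynomial in an operator has finite-rank imaginary part, then the operator belongs to an irreducible maximal triangular algebra. As a consequence, a triangular algebra can contain two trace class operators with no common non-trivial invariant subspace. This answers a question of Marcoux, Radjavi and Rosenthal.
\end{abstract}

\maketitle

\section{Introduction}

Kadison and Singer \cite{KS} introduced triangular algebras in 1960 as a setting for triangular forms of operators on Hilbert space. A subalgebra $\T$ of $\bh$, not necessarily closed, is \emph{triangular} if its diagonal $\T\cap\T^*$ is a maximal abelian self-adjoint algebra (masa). We say that an operator \emph{has a triangular form} if it lies in some triangular algebra, or equivalently in a maximal one. In finite dimensions the maximal triangular algebras are the algebras of upper triangular matrices in the various orthonormal bases, so Schur's theorem says that every matrix has a triangular form. It is a basic question about the definition whether the same is true of every bounded operator.

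The maximal triangular algebras which are best understood are the \emph{hyperreducible} ones, the nest algebras of multiplicity-free nests. Larson \cite{Larson} settled a question of Kadison and Singer, and of Gohberg and Krein, by finding a compact operator which lies in no such algebra. But there are many other maximal triangular algebras. Orr \cite{Orr95,Orr16} described large families whose invariant nests have higher multiplicity, and Kadison and Singer showed that there are \emph{irreducible} ones, with no non-trivial invariant projections at all (see also \cite{Solel}). Indeed every compact operator, including Larson's, has a triangular form, as does every triangularizable collection of compact operators \cite{Rosenthal}. To show that an operator has no triangular form one must exclude the irreducible algebras, about which very little is known. As far as we know, no such operator has been found before.

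In the converse direction, Marcoux, Radjavi and Rosenthal \cite{MRR} considered the question whether every collection of compact operators in a triangular algebra is simultaneously triangularizable. They proved this for finite-rank operators and for norm-closed algebras of compact operators.

In this paper we answer both questions in the negative, and locate the obstruction to Schur's theorem. In Theorem~\ref{counterexample} we construct an explicit operator $X$ with no triangular form. It does not lack invariant subspaces: they form a continuous nest. The relevant property is that $X^4$ has finite-rank imaginary part. In Theorem~\ref{existence} we prove that an operator $X$ lies in an irreducible maximal triangular algebra \emph{unless} some non-constant polynomial in $X$ has finite-rank imaginary part, and we prove the corresponding statement for countably generated algebras. For algebras of Hilbert--Schmidt operators the condition is necessary and sufficient (Corollary~\ref{hs}). Section~\ref{examples} gives examples, including the answer to the question in \cite{MRR}.

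The counterexample rests on a new restriction on irreducible triangular algebras (Theorem~\ref{rigidity}). It forces the whole invariant nest of $X$ into the diagonal of any triangular algebra containing $X$. We then exploit Larson's discovery that a similarity can change the measure class of a nest. The positive result rests on a freeness theorem (Theorem~\ref{free}): a masa can be chosen so that none of its elements, in any combination, satisfy a non-trivial algebraic relation with a given countable family of operators which is linearly independent modulo scalars and finite-rank operators.

Some operators in the exceptional class do have triangular forms, for instance the self-adjoint ones and the compact ones. We do not determine exactly which do.

\section{Preliminaries}

All Hilbert spaces are complex and separable. We write $\F$ for the finite-rank operators, and $\xi\otimes\eta^*$ for the operator $\ip{\cdot}{\eta}\xi$. An operator $Y$ has \emph{finite-rank imaginary part} if $Y-Y^*\in\F$. A masa is \emph{diffuse} if it has no minimal projections; it then contains no non-zero compact operators.

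Let $\T$ be triangular with diagonal $\D$. By Zorn's Lemma, $\T$ lies in a maximal triangular algebra with the same diagonal. Every invariant projection of $\T$ commutes with $\D$ and so belongs to $\D$. Suppose $M<N$ are invariant projections with no other between them, and put $E=N-M$. Then $E\T|_{E\HH}$ is an irreducible triangular algebra. Indeed $E\T E\subseteq\T$, and if $P\le E$ is invariant for the compression then $M+P$ is invariant for $\T$.

We write $\alg\N$ for the algebra of operators leaving a nest $\N$ invariant; see \cite{Davidson} for the general theory. A continuous nest $\{N_t:0\le t\le1\}$, with a strongly continuous parametrization, has a spectral measure $E$ determined by $E([0,t])=N_t$. Its values lie in the von~Neumann algebra generated by the nest.

We shall use three classical theorems.

\begin{theorem}[Gohberg--Krein; {\cite[Chapter IV]{GK}}]\label{gk}
Let $\N$ be a continuous nest and let $P$ be a positive invertible operator with $P-I$ trace class. Then $P=B^*B$ for an invertible $B$ with $B,B^{-1}\in\alg\N$.
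\end{theorem}

The next statement is the case of order zero and exponent $1/3$ in Barry's form of the $\cos\pi\rho$ theorem.

\begin{theorem}[Barry \cite{Barry}]\label{barry}
If $h$ is a non-constant entire function of order zero, then the set of $r$ for which
\[
\min_{|z|=r}|h(z)|>\max_{|z|=r}|h(z)|^{1/2}
\]
has logarithmic density one.
\end{theorem}

\begin{theorem}[Voiculescu \cite{Voiculescu}]\label{voic}
Let $\mathcal C\subseteq\bh$ be a separable unital C$^*$-algebra containing the compact operators, and let $\rho$ be a unital representation of $\mathcal C$ on $\HH_\rho$ which annihilates them. Then there is a unitary $V:\HH\oplus\HH_\rho\to\HH$ such that $sV-V(s\oplus\rho(s))$ is compact for all $s\in\mathcal C$.
\end{theorem}

\section{An obstruction to irreducibility}

In this section $\T$ is an irreducible triangular algebra on a space of dimension greater than one. We represent its diagonal $\D$ as $L^\infty(\Omega)$ acting on $L^2(\Omega)$, for a probability space $\Omega$. The first lemma is known (compare \cite{MRR}), and we include the short proof.

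\begin{lemma}\label{nofinite}
$\T\cap\F=0$. In particular $\D$ is diffuse.
\end{lemma}

\begin{proof}
Suppose $0\ne R\in\T\cap\F$. The algebra $R\T|_{R\HH}$ is transitive on $R\HH$, so by Burnside's Theorem some $RTR\in\T$ has rank one. Call it $\xi\otimes\eta^*$. Both $\T\xi$ and $\T^*\eta$ are dense $\D$-modules. Given a non-null set $G$, we can therefore find $f\in\T\xi$, $g\in\T^*\eta$ and a non-null $G'\subseteq G$ on which $|f|$ and $|g|$ are bounded below. Then $1_{G'}\in\T\xi\cap\T^*\eta$, and so this intersection has dimension at least two. But $\zeta_1\otimes\zeta_2^*\in\T$ for all $\zeta_1,\zeta_2$ in the intersection. Hence $\T\cap\T^*$ is not abelian, a contradiction.
\end{proof}

The next result shows that more is true: a finite-rank operator cannot even occur as the imaginary part of a Hilbert--Schmidt operator in $\T$.

\begin{theorem}\label{rigidity}
If $Y\in\T$ is Hilbert--Schmidt and has finite-rank imaginary part, then $Y=0$.
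\end{theorem}

\begin{proof}
By Lemma~\ref{nofinite} we may take $\Omega=[0,1]$. We work with measurable functions of $(x,z)\in\Omega^2$, modulo null sets, under \emph{pointwise} multiplication. Let $\mathcal R$ be the algebra of finite sums $\sum f_i(x)g_i(z)$ with $f_i,g_i$ measurable. Let $\M$ consist of the functions $b$ such that, for sets $G$ of measure arbitrarily close to one, $1_{G\times G}\,b$ is the kernel of a Hilbert--Schmidt operator in $\T$. Define $\M'$ in the same way from $\T^*$.

Finitely many measurable functions are bounded off a set of small measure, and $\T,\T^*$ are $\D$-bimodules. Thus $\M$ and $\M'$ are $\mathcal R$-modules. Since $\T\cap\T^*$ contains no non-zero compact operators and $\T\cap\F=0$, we have
\begin{equation}\label{modules}
\M\cap\M'=0\quad\text{and}\quad\M\cap\mathcal R=0 .
\end{equation}

Let $k$ and $k'$ be the kernels of $Y$ and $Y^*$, and put
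\[
u_y(x,z)=k(x,y)k(y,z),\qquad u'_y(x,z)=k'(x,y)k'(y,z).
\]
Then $b=\int u_y\,dy$ and $b'=\int u'_y\,dy$ are the kernels of $Y^2$ and $Y^{*2}$. For an interval $G$, the functions $c=\int_G u_y\,dy$ and $c'=\int_G u'_y\,dy$ are the kernels of $Y1_GY$ and $Y^*1_GY^*$. Thus $b,c\in\M$ and $b',c'\in\M'$. Since $Y-Y^*\in\F$, both $b-b'$ and $c-c'$ are in $\mathcal R$. Now
\[
bc'-b'c=(b-b')c-(c-c')b=(b-b')c'-(c-c')b' ,
\]
so this function lies in $\M\cap\M'$ and is zero.

Letting $G$ range over intervals with rational endpoints, we obtain $bu'_y=b'u_y$ for almost all $(x,y,z)$. Hence for almost every $y$
\[
(b-b')u_y=(u_y-u'_y)\,b .
\]
The left side is in $\mathcal R$ and the right side is in $\M$, so both vanish by \eqref{modules}. Integrating in $y$ gives $(b-b')b=0$. Thus $b$ and $b-b'$ have disjoint supports, and $\|b'\|_2^2=\|b\|_2^2+\|b-b'\|_2^2$. But $\|b'\|_2=\|b\|_2$, so $b=b'$.

It follows that $Y^2$ is a compact self-adjoint element of $\T$, and so $Y^2=0$. Then $Y^*Y=(Y^*-Y)Y$ has finite rank. So $Y$ has finite rank, and $Y=0$ by Lemma~\ref{nofinite}.
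\end{proof}

\section{An operator with no triangular form}

We start from the Volterra operator of a Krein string whose mass lies on a very thin Cantor set. Let $\LL=L^2[0,1]$ and let $N_t$ be the projection onto $L^2[0,t]$. Write $\omega_k(t)$ for the binary digits of $t\in[0,1)$, using terminating expansions where possible. Put
\[
\ell_k=4^{-k^2},\qquad \varphi(t)=1+\sum_{k\ge1}\ell_k\omega_k(t).
\]
For $k\ge1$ we have $\sum_{j>k}\ell_j\le2\ell_{k+1}\le\ell_k/2$. So $\varphi$ is strictly increasing and right continuous, with values in $[1,2]$. Define
\[
(Y\xi)(t)=\int_t^1\bigl(\varphi(s)-\varphi(t)\bigr)\xi(s)\,ds,\qquad
(A\xi)(t)=\int_0^1\varphi\bigl(\min(s,t)\bigr)\xi(s)\,ds .
\]
Then $Y$ leaves each $N_t$ invariant, $A$ is self-adjoint, and
\begin{equation}\label{rankone}
Y=-A+1\otimes\varphi^* .
\end{equation}
A dyadic interval has \emph{level} $k$ if its length is $2^{-k}$. Let $F_k$ be the projection onto the functions which are constant on the dyadic intervals of level $k$.

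\begin{lemma}\label{string}
The operators $Y$ and $A$ have the following properties.
\begin{enumerate}
\item For $a<b$, the compression of $Y$ to $L^2[a,b]$ is injective and has dense range.
\item $\|Y^n\|^{1/n}=O(n^{-q})$ for every $q$.
\item $A$ is positive and trace class, and has spectral projections $Q_2\le Q_3\le\cdots$ with $\sum_k\|Q_k-F_k\|_1<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The compression sends $\xi$ to the function $t\mapsto\int_{(t,b)}g\,d\varphi$, where $g(u)=\int_u^b\xi$. If this function is zero then $g\,d\varphi=0$ on $(a,b)$. Since $g$ is continuous and $d\varphi$ has full support, $g=0$ and so $\xi=0$. The same argument applies to the adjoint.

(2) The kernel of $Y^n$ at $(t_0,t_n)$ is the integral of $\prod_{j=1}^n(\varphi(t_j)-\varphi(t_{j-1}))$ over $t_0<t_1<\dots<t_n$. Every factor is at most $1$. For $n\ge4$ choose $k$ with $2^{k+1}\le n<2^{k+2}$. Fewer than $2^k$ of the pairs $t_{j-1},t_j$ are split between different intervals of level $k$, and each remaining pair contributes a factor at most $\ell_k$. Hence $\|Y^n\|^{1/n}\le\ell_k^{1/2}=2^{-k^2}$.

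(3) Let $\varphi_k=1+\sum_{j\le k}\ell_j\omega_j$ and let $A_k$ have kernel $\varphi_k(\min(s,t))$. Then $A_k=F_kA_kF_k$ and $\|A-A_k\|\le2\ell_{k+1}$. As $A_k$ has rank at most $2^k$, it follows that $A$ is trace class.

Let $x_1<\dots<x_{2^k}$ be the values of $\varphi_k$ and put $x_0=0$, so that $x_i-x_{i-1}\ge\ell_k/2$. For $\xi=F_k\xi$, put $\sigma_i=\int_{(i-1)2^{-k}}^1\xi$. Then
\[
\ip{A_k\xi}{\xi}=\sum_{i=1}^{2^k}(x_i-x_{i-1})|\sigma_i|^2,\qquad
\|\xi\|^2=2^k\sum_{i=1}^{2^k}|\sigma_i-\sigma_{i+1}|^2\le2^{k+2}\sum_{i=1}^{2^k}|\sigma_i|^2 .
\]
Thus $A_k\ge\gamma_kF_k$, where $\gamma_k=2^{-k-3}\ell_k$. In particular $A\ge0$. Also $\|A-A_k\|\le2^{2-3k}\gamma_k$.

Let $Q_k$ be the spectral projection of $A$ for $[\gamma_k/2,\infty)$. For $k\ge2$ the circle $|z|=\gamma_k/2$ is at distance at least $\gamma_k/2$ from the spectrum of $A_k$, and at least $\gamma_k/4$ from that of $A$. Integrating the resolvent identity around it gives $\|Q_k-F_k\|\le2^{4-3k}<1$. So $Q_k$ has rank $2^k$, and $\|Q_k-F_k\|_1\le2^{5-2k}$.
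\end{proof}

Now put
\[
W=I+\sum_{j\ge1}(Q_{2j+1}-Q_{2j}),\qquad S=W^{1/2},\qquad Y'=SYS^{-1}.
\]
Then $I\le W\le2I$, and $S$ commutes with $A$. By \eqref{rankone}, \emph{both $Y$ and $Y'$ are trace class operators with finite-rank imaginary part}. Let $N'_t$ be the projection onto $SN_t\LL$. These projections form a continuous nest, whose spectral measure we call $E'$.

Larson \cite{Larson} showed that similarities need not preserve the null sets of a nest. We need to know that this happens for our particular similarity, which commutes with $A$.

\begin{lemma}\label{singular}
There is a Borel set $G$ of Lebesgue measure zero with $E'(G)\ne0$.
\end{lemma}

\begin{proof}
Let $W_0=I+\sum_{j\ge1}(F_{2j+1}-F_{2j})$ and $S_0=W_0^{1/2}$. By Lemma~\ref{string}(3), $S_0^{-1}WS_0^{-1}-I$ is trace class. By Theorem~\ref{gk} we can write $S_0^{-1}WS_0^{-1}=B^*B$, where $B$ maps each $S_0N_t\LL$ onto itself. Then $SS_0^{-1}B^{-1}$ is a unitary which carries $S_0N_t\LL$ onto $SN_t\LL$ for every $t$. So it suffices to prove the lemma with $S_0$ in place of $S$.

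Give $\LL$ the inner product $\ip{\xi}{\eta}_0=\ip{W_0\xi}{\eta}$, and let $P_t$ be the projection onto $L^2[0,t]$ which is orthogonal for this inner product. We must find a vector whose scalar spectral measure for $\{P_t\}$ charges a null set. We shall show that the non-zero measure $\nu$ given by $\nu([0,t])=\|P_t1\|_0^2$ is singular. In what follows, orthogonality refers to the new inner product.

On the range of $F_{k+1}-F_k$ the operator $W_0$ is a scalar $w_k\in\{1,2\}$, and $|w_{k+1}-w_k|=1$ for $k\ge1$. Let $\Delta=[a,b]$ be a dyadic interval of level $k$. Since $F_k$ commutes with $W_0$, $N_a$ and $N_b$, it commutes with $P_a$ and $P_b$. The space $(P_b-P_a)F_k\LL$ is one-dimensional, and is spanned by $u_\Delta=(I-P_a)1_\Delta$. Define $\alpha_\Delta>0$ by $\|u_\Delta\|_0^2=\alpha_\Delta|\Delta|$.

Let $\Delta'=[a,m]$ be the left half of $\Delta$, and let $h=2\cdot1_{\Delta'}-1_\Delta$. Then $W_0h=w_kh$, so $h$ is orthogonal to $L^2[0,a]$ and to $F_k\LL$, and $\|h\|_0^2=w_k|\Delta|$. Hence $u_{\Delta'}=\frac12(u_\Delta+h)$, with orthogonal summands. Moreover $(P_b-P_a)1$ is a multiple of $u_\Delta$, and $(P_m-P_a)1$ is its orthogonal projection onto $\CC u_{\Delta'}$. These facts give
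\begin{equation}\label{recursion}
\alpha_{\Delta'}=\frac{\alpha_\Delta+w_k}{2},\qquad
\nu(\Delta')=\frac{\alpha_\Delta}{\alpha_\Delta+w_k}\,\nu(\Delta).
\end{equation}

Suppose the distribution function of $\nu$ has a finite non-zero derivative at $t$. For each $k$ take $\Delta$ of level $k$ containing $t$, and let $\Delta''$ be the left half of $\Delta'$. As $k\to\infty$, both $\nu(\Delta')/\nu(\Delta)$ and $\nu(\Delta'')/\nu(\Delta')$ tend to $1/2$. By the second formula in \eqref{recursion}, $\alpha_\Delta-w_k\to0$ and $\alpha_{\Delta'}-w_{k+1}\to0$. By the first, $w_{k+1}-w_k\to0$, which is false. So the derivative is zero almost everywhere, and $\nu$ is singular.
\end{proof}

Next we take a fourth root of $Y\oplus Y\oplus Y\oplus Y$. Define $X_0$ on $\LL^4$ by
\[
X_0(\xi_1,\xi_2,\xi_3,\xi_4)=(Y\xi_4,\xi_1,\xi_2,\xi_3).
\]
The proof of the next lemma follows the idea of de~Branges's ordering theorem \cite{deBranges}.

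\begin{lemma}\label{unicellular}
The only closed invariant subspaces of $X_0$ are the spaces $\M_t=(L^2[0,t])^4$, for $0\le t\le1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{string}(2), $R(z)=(I-zX_0)^{-1}=\sum z^nX_0^n$ is entire of order zero. Define $B$ in the same way as $X_0$, with $-A$ in place of $Y$. Then $X_0-B$ has rank one, and
\[
R_B(z):=(I-zB)^{-1}=(I+zB+z^2B^2+z^3B^3)(I+z^4A)^{-1},
\]
where $A$ acts on each coordinate. Thus $R(z)-R_B(z)$ has rank at most one.

Let $\lambda_j$ be the non-zero eigenvalues of $A$. Call $r\ge1$ \emph{good} if $|r^4-\lambda_j^{-1}|\ge1$ for all $j$. Since $\sum\lambda_j<\infty$, the remaining $r\ge1$ form a set of finite logarithmic measure. If $|z|=r$ is good then
\[
|1+z^4\lambda_j|\ge\max(\lambda_j,\,1-r^4\lambda_j)\ge(1+r^4)^{-1},
\]
and so $\|R_B(z)\|=O(r^7)$ on good circles.

Let $\M$ be invariant, and suppose that for some $t$ neither of $\M$, $\M_t$ contains the other. Choose $\xi_1\in\M\setminus\M_t$, and choose $\eta_1\perp\M$ which is not orthogonal to $\M_t$. By Lemma~\ref{string}(1), no $X_0^n\xi_1$ lies in $\M_t$, and each $X_0^n\M_t$ is dense in $\M_t$. By Baire's Theorem there are $\eta_2\perp\M_t$ and $\xi_2\in\M_t$ such that $\ip{X_0^n\xi_1}{\eta_2}$ and $\ip{X_0^n\xi_2}{\eta_1}$ are non-zero for all $n$. Thus
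\[
h_1(z)=\ip{R(z)\xi_1}{\eta_2}\quad\text{and}\quad h_2(z)=\ip{R(z)\xi_2}{\eta_1}
\]
are transcendental entire functions of order zero, while $\ip{R(z)\xi_i}{\eta_i}=0$ for $i=1,2$.

The $2\times2$ matrix $\bigl(\ip{(R(z)-R_B(z))\xi_i}{\eta_j}\bigr)$ is singular. On good circles this says
\[
\bigl(h_1(z)+O(r^7)\bigr)\bigl(h_2(z)+O(r^7)\bigr)=O(r^{14}),
\]
so that $\min(|h_1(z)|,|h_2(z)|)=O(r^7)$. But by Theorem~\ref{barry} there are arbitrarily large good $r$ at which the minimum modulus of each $h_i$ exceeds the square root of its maximum modulus. The latter grows faster than any power of $r$, and we have a contradiction.

So $\M$ is comparable with every $\M_t$. If $t=\sup\{s:\M_s\subseteq\M\}$ then $\M=\M_t$, by continuity of the nest.
\end{proof}

\begin{theorem}\label{counterexample}
The operator
\[
X=\begin{pmatrix}0&0&S&SY\\ I&0&0&-S\\ 0&S^{-1}&0&0\\ 0&0&I&0\end{pmatrix}
\]
on $\LL^4$ belongs to no triangular algebra. It is quasinilpotent, its invariant projections form a continuous nest, and $X^4$ is a trace class operator with finite-rank imaginary part.
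\end{theorem}

\begin{proof}
Let $\Gamma(\xi_1,\xi_2,\xi_3,\xi_4)=(S(\xi_1+\xi_4),S\xi_2,\xi_3,\xi_4)$. A direct calculation shows that $X=\Gamma X_0\Gamma^{-1}$ and $X^4=Y'\oplus Y'\oplus Y\oplus Y$. By Lemma~\ref{unicellular}, the invariant projections of $X$ are precisely
\[
\widetilde N_t=N'_t\oplus N'_t\oplus N_t\oplus N_t\qquad(0\le t\le1).
\]
This proves the last sentence of the theorem.

Suppose $X$ lies in a triangular algebra $\T$ with diagonal $\D$. The invariant projections of $\T$ are the $\widetilde N_t$ for $t$ in some closed set $\Lambda$ containing $0$ and $1$. Suppose $(a,b)$ is a component of $[0,1]\setminus\Lambda$. The compression of $\T$ to the range of $\widetilde N_b-\widetilde N_a$ is then an irreducible triangular algebra. It contains the compression of $X^4$, which is Hilbert--Schmidt, has finite-rank imaginary part, and is non-zero by Lemma~\ref{string}(1). This contradicts Theorem~\ref{rigidity}. Thus $\Lambda=[0,1]$, and every $\widetilde N_t$ belongs to $\D$.

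Consequently $\D$ contains the spectral measure of this nest. Its value on the null set $G$ of Lemma~\ref{singular} is the non-zero projection
\[
P=E'(G)\oplus E'(G)\oplus0\oplus0 .
\]
The upper left $2\times2$ corners of $X$ and $X^2$ are, respectively,
\[
\begin{pmatrix}0&0\\ I&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&I\\ 0&0\end{pmatrix}.
\]
So $PXP$ is a non-zero nilpotent element of $\T$ whose adjoint $PX^2P$ is also in $\T$. This is impossible, since every element of $\T\cap\T^*$ is normal.
\end{proof}

\section{Constructing triangular forms}

We now show that finite-rank imaginary parts are the only source of such examples. We shall choose a masa in general position with respect to the given operators. The difficulty is that uncountably many relations must be avoided at once, and that the given operators may be compact. The freeness we obtain is purely algebraic, in contrast with the tracial free independence studied by Popa \cite{Popa}.

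\begin{definition}
Let $\V\subseteq\bh$ be a linear subspace, let $\D$ be a masa, and let $\D^\circ$ be a linear complement of $\CC I$ in $\D$. Let $\PP$ be the direct sum of $\CC1$ and all the alternating algebraic tensor products
\[
\D^\circ,\quad\V,\quad\D^\circ\otimes\V,\quad\V\otimes\D^\circ,\quad\D^\circ\otimes\V\otimes\D^\circ,\quad\dots
\]
We call $1$ and the elementary tensors \emph{words}. Let $\pi:\PP\to\bh$ be the linear map which multiplies out the letters of a word, with $\pi(1)=I$.
\end{definition}

\begin{theorem}\label{free}
Let $\HH$ be infinite dimensional, and let $\V\subseteq\bh$ be a subspace of at most countable dimension with $\V\cap(\CC I+\F)=0$. Then there is a diffuse masa $\D$ such that, for any choice of $\D^\circ$, the operator $\pi(w)$ has infinite rank for every non-zero $w\in\PP$.
\end{theorem}

We need two lemmas on $\sigma$-compact subspaces. Note that the linear span of the ranges of countably many compact operators between Hilbert spaces is $\sigma$-compact. The first lemma is a variant of von~Neumann's theorem on disjoint operator ranges (see \cite{FW}).

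\begin{lemma}\label{ranges}
Let $\E$ be a $\sigma$-compact subset of an infinite-dimensional Hilbert space $\HH_2$. The operators $K$ such that $K\theta\notin\E$ for all $\theta\ne0$ are comeagre in the Banach space of compact operators from $\HH_1$ to $\HH_2$.
\end{lemma}

\begin{proof}
Cover $\HH_1\setminus\{0\}$ by countably many weakly compact sets of the form
\[
B=\{\theta:\|\theta\|\le m,\ |\ip{\theta}{g}|\ge1/m\},\qquad\|g\|=1 .
\]
It suffices to show that, for compact $C\subseteq\HH_2$, the condition $K(B)\cap C=\emptyset$ is open and dense. It is open because $K(B)$ is compact. Given $K$ and $\epsilon>0$, choose a unit vector $u$ with $|\ip{\zeta}{u}|<\epsilon/2m$ for all $\zeta\in C\cup K(B)$. Then $K'=K+\epsilon\,u\otimes g^*$ satisfies $|\ip{K'\theta}{u}|>\epsilon/2m$ on $B$, and so $K'(B)$ misses $C$.
\end{proof}

The second half of the next proof is in the spirit of Amitsur's lemma on locally linearly dependent operators \cite{Amitsur}.

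\begin{lemma}\label{generic}
Let $\E$ be a $\sigma$-compact linear subspace of an infinite-dimensional Hilbert space $\LL$. There is a diffuse masa $\Z$ on $\LL$ such that, whenever $f_1,\dots,f_k\in\Z$ are linearly independent, the space
\[
\mathcal W=\Bigl\{(\xi_1,\dots,\xi_k)\in\E^k:\sum f_j\xi_j=0\Bigr\}
\]
is finite dimensional.
\end{lemma}

\begin{proof}
Let $\Omega$ be a countable product of copies of $\CC$ with standard Gaussian measure, with coordinate functions $z_1,z_2,\dots$. The isometries $\Psi:\LL\to L^2(\Omega)$ form a Polish space in the strong topology, in which the unitaries are a dense $G_\delta$. Call $\Psi$ \emph{good} if $p(\Psi\xi_1,\dots,\Psi\xi_k)\ne0$ almost everywhere, for all $k$, all linearly independent $\xi_1,\dots,\xi_k\in\E$, and all non-zero complex polynomials $p$.

For fixed $k$ and a fixed bound on the degree, the admissible pairs $((\xi_j),p)$ form a $\sigma$-compact set. The measure of the zero set of $p(\Psi\xi_1,\dots,\Psi\xi_k)$ is jointly upper semicontinuous in $\Psi$, $(\xi_j)$ and $p$. So for $\epsilon>0$ it is an open condition on $\Psi$ that this measure be less than $\epsilon$ on a given compact set of pairs. Hence the good isometries form a $G_\delta$.

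They are also dense. Any isometry can be strongly approximated by an isometry $\Psi_0$ whose range consists of functions of $z_1,\dots,z_n$, for some $n$. Let $\Psi_1$ map an orthonormal basis of $\LL$ to $z_{n+1},z_{n+2},\dots$. For small $\delta>0$, the operator $\Psi=(\cos\delta)\Psi_0+(\sin\delta)\Psi_1$ is an isometry close to $\Psi_0$. If the $\xi_j$ are linearly independent, then $(\Psi_1\xi_j)_j$ is a non-degenerate complex Gaussian vector which is independent of $(\Psi_0\xi_j)_j$. So $(\Psi\xi_j)_j$ has an absolutely continuous distribution, and $\Psi$ is good.

Thus there is a good unitary. Use it to identify $\LL$ with $L^2(\Omega)$, and put $\Z=L^\infty(\Omega)$. Every non-zero element of the symmetric algebra $\operatorname{Sym}\E$ then evaluates to a function on $\Omega$ which is non-zero almost everywhere.

Choose a maximal family $\xi^1,\dots,\xi^r\in\mathcal W$ which is linearly independent over the field of fractions of $\operatorname{Sym}\E$. Let $\E_1\subseteq\E$ be the finite-dimensional span of the entries of these tuples. We claim $\mathcal W\subseteq\E_1^k$. If $\xi\in\mathcal W$ is not in $\E_1^k$, choose a linear functional $\lambda$ on $\E$ which vanishes on $\E_1$ and for which $c=(\lambda(\xi_j))_j\in\CC^k$ is non-zero.

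By maximality, all minors of order $r+1$ of the matrix with rows $\xi^1,\dots,\xi^r,\xi$ vanish in $\operatorname{Sym}\E$. Apply the derivation of $\operatorname{Sym}\E$ which extends $\lambda$. It shows that the same holds with $c$ in place of $\xi$. So $qc=\sum q_l\xi^l$ for some $q,q_l\in\operatorname{Sym}\E$ with $q\ne0$. Evaluating on $\Omega$ and pairing with $(f_j)$ gives $q\sum c_jf_j=0$. Hence $\sum c_jf_j=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
We construct $\D$ in Steps 1--3 and verify its properties in Steps 4--6. Put $\V_1=\CC I+\V$, so that $\V_1\cap\F=0$.

\smallskip
\textbf{Step 1: Auxiliary operators.}
For a non-zero finite-dimensional subspace $\U\subseteq\V_1$, fix a basis $s_1,\dots,s_m$. Let $(p_{lj})$ be the $m\times m$ operator matrix of the projection onto the orthogonal complement of the kernel of the row $(s_1,\dots,s_m):\HH^m\to\HH$. Put
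\[
\U'=\Bigl\{\sum_jc_js_j:\ c\in\CC^m,\ \sum_jc_jp_{lj}\text{ is compact for every }l\Bigr\}.
\]
The row has infinite rank, so the projection is not compact. Hence $\U'$ is a proper subspace of $\U$.

Let $\mathfrak U$ be a countable family of finite-dimensional subspaces of $\V_1$ which contains an increasing sequence with union $\V_1$, and which contains $\U'$ whenever it contains $\U\ne0$. Let $\mathcal S$ be the linear span of $\V$ and all the $p_{lj}$ arising from $\mathfrak U$. It has at most countable dimension.

\smallskip
\textbf{Step 2: A decomposition of $\HH$.}
Let $\mathcal C$ be the unital C$^*$-algebra generated by $\mathcal S$ and the compact operators. Take a unital representation $\rho$ of $\mathcal C$, on a separable infinite-dimensional space, whose kernel is exactly the compact operators. Apply the Gram--Schmidt process to a dense subspace of countable dimension which is invariant under $\rho(\mathcal S)^*$. In the resulting basis, every row of the matrix $(\rho(s)_{ij})$ is finitely supported for every $s\in\mathcal S$.

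Let $\LL$ be an infinite-dimensional Hilbert space. Theorem~\ref{voic}, applied to $\rho\otimes I_\LL$, gives operators $J_i:\HH\to\LL$ ($i\ge1$) with $J_iJ_j^*=\delta_{ij}I$, such that
\[
\kappa_{i,s}:=J_is-\sum_j\rho(s)_{ij}J_j\quad\text{is compact for all $i$ and all }s\in\mathcal S .
\]
We may also assume $\sum J_i^*J_i=I$. To arrange this, fix a unit vector $e\in\LL$, and redefine the vectors $J_i^*e$ to be an orthonormal basis of the orthogonal complement of $\bigoplus_iJ_i^*(\LL\ominus\CC e)$. This changes each $J_i$ by an operator of rank at most one, and so each $\kappa_{i,s}$ remains compact.

Fix a compact operator $h$ on $\HH$ with dense range. Let $\E\subseteq\LL$ be the span of the ranges of all the $J_ih$ and $\kappa_{i,s}$. It is $\sigma$-compact.

\smallskip
\textbf{Step 3: The masa.}
For each $n$, the map $K\mapsto(J_1K,\dots,J_nK)$ is a continuous linear surjection from the compact operators on $\HH$ onto the compact operators from $\HH^n$ to $\LL$. So it is open. By Lemma~\ref{ranges} and Baire's Theorem, there is a compact contraction $K$ such that $K^*$ is injective, and such that a finite sum $\sum J_iK\theta_i$ lies in $\E$ only when all the $\theta_i$ are zero.

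Let $U=\exp(\sqrt{-1}\,KK^*)$. Then $U-I=KK'$ with $K'$ injective. Put $\widetilde J_i=J_iU$, and let $\widetilde\E$ be the $\sigma$-compact span of $\E$ and the ranges of all the $J_iK$. Since $\widetilde J_i=J_i+J_iKK'$, for finitely supported $(\theta_i)$ we have:
\begin{equation}\label{inject}
\text{if }\sum J_i\theta_i\in\E\text{, then }\sum\widetilde J_i\theta_i\in\widetilde\E\text{, and this vector is $0$ only if all }\theta_i=0 .
\end{equation}
Let $\Z$ be the masa which Lemma~\ref{generic} provides for $\widetilde\E$. Define $\D$ to be the set of all operators
\[
d=\sum_i\widetilde J_i^*\,d^{(i)}\widetilde J_i ,
\]
where $(d^{(i)})$ is a bounded sequence in $\Z$. This is a diffuse masa, and $\widetilde J_id=d^{(i)}\widetilde J_i$.

\smallskip
\textbf{Step 4: Regular sequences.}
For a finitely supported sequence $\bu=(u_i)$ in $\PP$, write $[\bu]=\sum\widetilde J_i\pi(u_i)$. Call $\bu$ \emph{regular} if $\sum J_i\pi(u_i)h$ maps some linear subspace of finite codimension into $\E$. The regular sequences form a linear space.

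\smallskip\noindent
\emph{Claim A. Suppose $f_q\in\Z$, the sequences $\bu^q$ are regular, and the finite sum $\sum_qf_q[\bu^q]$ has finite rank. Then $\pi\bigl(\sum_q\lambda(f_q)u_i^q\bigr)\in\F$ for every $i$ and every linear functional $\lambda$ on $\Z$.}

\smallskip
By expanding the $f_q$ in a basis of their span, we may assume they are linearly independent. For $\xi$ in a subspace of finite codimension, the vectors $[\bu^q]h\xi$ lie in $\widetilde\E$ by \eqref{inject}, and they satisfy $\sum f_q[\bu^q]h\xi=0$. By Lemma~\ref{generic} they all vanish for $\xi$ in a smaller subspace of finite codimension. For such $\xi$, \eqref{inject} gives $\pi(u_i^q)h\xi=0$ for all $i$ and $q$. Since $h$ has dense range, each $\pi(u_i^q)$ has finite rank. This proves Claim~A.

\smallskip
\textbf{Step 5: Expanding a word.}
The \emph{degree} of a word is the number of its letters from $\V$. Let $\PP_n$ be the span of the words of degree at most $n$, with $\PP_{-1}=0$. Let $\PP^\V$ be the span of $1$ and the words which begin with a letter from $\V$. Let $\PP^\D$ be the span of $1$ and the words which begin with a letter from $\D^\circ$. Concatenation gives identifications
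\[
\PP=\D\otimes\PP^\V=\V_1\otimes\PP^\D,\qquad\text{and}\qquad\PP^\V\cap\PP^\D=\CC1 .
\]
For a linear functional $\lambda$ on $\Z$, define a degree-preserving linear map $\sigma_{\lambda,i}:\PP\to\PP^\V$ by $\sigma_{\lambda,i}(du)=\lambda(d^{(i)})u$, for $d\in\D$ and $u\in\PP^\V$.

\smallskip\noindent
\emph{Claim B. Let $\bw$ be a finitely supported sequence in $\PP_n$. There are finitely many $f_q\in\Z$ and regular sequences $\bu^q$ in $\PP_n$ such that $[\bw]=\sum f_q[\bu^q]$ and}
\[
\sum_q\lambda(f_q)u_i^q-\sigma_{\lambda,i}(w_i)\in\PP_{n-1}\quad\text{\emph{for all $\lambda$ and $i$.}}
\]

We use induction on $n$. By additivity we may assume that $\bw$ has a single non-zero entry $w_i=du$, where $u$ is a word in $\PP^\V$. Let $u\delta_i$ denote the sequence with $u$ in place $i$ and zeros elsewhere, so that $[\bw]=d^{(i)}[u\delta_i]$. If $u=1$ then $u\delta_i$ is regular and we are done.

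Otherwise $u=vu'$ with $v\in\V$ and $u'\in\PP_{n-1}$. Put $\bt=(\rho(v)_{ij}u')_j$ and $\bu=u\delta_i-\bt$. Then $\sum_jJ_j\pi(u_j)=\kappa_{i,v}\pi(u')$, so $\bu$ is regular. We have $[\bw]=d^{(i)}[\bu]+d^{(i)}[\bt]$. The induction hypothesis expands the second term using regular sequences in $\PP_{n-1}$, and Claim~B follows.

\smallskip
\textbf{Step 6: The induction.}
We show by induction on $n$ that $\pi(w)\notin\F$ for all non-zero $w\in\PP_n$. For $n=0$ this holds because $\D$ is diffuse. Assume it for $n-1$, and suppose $w\in\PP_n\setminus\PP_{n-1}$ has $\pi(w)\in\F$.

Write the degree $n$ part of $w$ as $\sum d_qu_q$, with the $u_q\in\PP^\V$ linearly independent and $d_1\ne0$. Choose $i$ and $\lambda$ with $\lambda(d_1^{(i)})\ne0$. Then $\sigma_{\lambda,i}(w)\notin\PP_{n-1}$. Claims B and A, applied to $w\delta_i$, give an element
\[
w'\in\sigma_{\lambda,i}(w)+\PP_{n-1}\quad\text{with}\quad\pi(w')\in\F .
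\]
Thus $w'\ne0$, and $w'\in\V_1\otimes\mathcal Q$ where $\mathcal Q=\PP^\D\cap\PP_{n-1}$.

Choose $\U\in\mathfrak U$ of least dimension with $w'\in\U\otimes\mathcal Q$. In the notation of Step~1, write $w'=\sum_js_jT_j$ with $T_j\in\mathcal Q$. The row $(s_j)$ and the projection $(p_{lj})$ have the same kernel, so
\begin{equation}\label{cancel}
\sum_jp_{lj}\pi(T_j)\in\F\quad\text{for every }l .
\end{equation}

Fix any $l$ and $i$, and define a finitely supported sequence $\bt$ in $\mathcal Q$ by $t_k=\sum_j\rho(p_{lj})_{ik}T_j$. Then
\[
\sum_kJ_k\pi(t_k)=J_i\sum_jp_{lj}\pi(T_j)-\sum_j\kappa_{i,p_{lj}}\pi(T_j),
\]
so $\bt$ is regular by \eqref{cancel}. Let $r\ge0$ be least such that every $t_k$ lies in $\PP_r$. Note that $r\le n-1$. Expand $[\bt]=\sum f_q[\bu^q]$ by Claim~B, with the $\bu^q$ in $\PP_r$. Apply Claim~A to the relation $I\cdot[\bt]-\sum f_q[\bu^q]=0$, using a functional with $\lambda(I)=1$. By the induction hypothesis we obtain the equality $t_k=\sum_q\lambda(f_q)u_k^q$ in $\PP$. Hence
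\[
t_k-\sigma_{\lambda,k}(t_k)\in\PP_{r-1}\quad\text{for all }k .
\]
So the degree $r$ part of each $t_k$ lies in $\PP^\V\cap\PP^\D=\CC1$. By minimality $r=0$, and every $t_k$ is a scalar multiple of $1$.

Now write $T_j=\sum_{q\ge0}c_{jq}B_q$, where $B_0=1,B_1,B_2,\dots$ are finitely many linearly independent elements of $\mathcal Q$. Since $l$, $i$ and $k$ were arbitrary, we have just shown that $\rho\bigl(\sum_jc_{jq}p_{lj}\bigr)=0$ for all $l$ and all $q\ge1$. So $\sum_jc_{jq}p_{lj}$ is compact for $q\ge1$. By \eqref{cancel} it is then compact for $q=0$ as well. Therefore $\sum_jc_{jq}s_j\in\U'$ for every $q$, and $w'\in\U'\otimes\mathcal Q$. This contradicts the choice of $\U$, and completes the proof.
\end{proof}

\begin{theorem}\label{existence}
Let $\A\ne\CC I$ be a countably generated unital subalgebra of $\bh$ in which every element with finite-rank imaginary part is a scalar. Then $\A$ is contained in an irreducible maximal triangular algebra.

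In particular, an operator $X$ belongs to an irreducible maximal triangular algebra whenever no non-constant polynomial in $X$ has finite-rank imaginary part.
\end{theorem}

Here generation is algebraic; no closure is taken.

\begin{proof}
The hypothesis forces $\HH$ to be infinite dimensional. Write $\A=\CC I\oplus\V_0$. Suppose $a,b\in\V_0$ and $a+b^*-\lambda I\in\F$. Then $a-b-\lambda I$ and $\sqrt{-1}\,(a+b-\lambda I)$ have finite-rank imaginary parts. So $a-b$ and $a+b$ are scalars, and $a=b=0$. Thus $\V=\V_0+\V_0^*$ is a direct sum and satisfies the hypothesis of Theorem~\ref{free}. Let $\D$ be the resulting masa, and let $\T$ be the algebra generated by $\D$ and $\A$.

Since $\D=\CC I+\D^\circ$ and $\A=\CC I+\V_0$ are algebras, $\T$ is the image under $\pi$ of the span of the words in $\D^\circ$ and $\V_0$. Likewise $\T^*$ is the image of the span of the words in $\D^\circ$ and $\V_0^*$. These two spans meet in $\PP_0=\D$, and $\pi$ is injective. So $\T\cap\T^*=\D$.

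If $Q\in\D$ is a projection other than $0$ and $I$, and $0\ne v\in\V_0$, then $Q^\perp vQ$ is the image of a non-zero element of $\D\otimes\V\otimes\D\subseteq\PP$. So $Q^\perp vQ\ne0$, and $Q$ is not invariant. Hence $\T$ is irreducible, as is any maximal triangular algebra containing it. For the last statement, take $\A$ to be the algebra of polynomials in $X$.
\end{proof}

For Hilbert--Schmidt operators, Theorems~\ref{rigidity} and~\ref{existence} are converse to each other.

\begin{corollary}\label{hs}
A non-zero countably generated algebra of Hilbert--Schmidt operators on an infinite-dimensional space is contained in an irreducible triangular algebra if and only if none of its non-zero elements has finite-rank imaginary part.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{rigidity}. For sufficiency, adjoin the identity. If $a$ is in the algebra and $\lambda I+a$ has finite-rank imaginary part, then $\lambda$ is real, since $a$ is compact. So $a$ has finite-rank imaginary part and is zero. Thus Theorem~\ref{existence} applies.
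\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{shift}
If $p(X)$ has finite-rank imaginary part then $p$ is real on the essential spectrum of $X$. So $X$ has a triangular form whenever its essential spectrum is not contained in a curve $\{\operatorname{Im}p=0\}$, with $p$ a non-constant polynomial.

Theorem~\ref{existence} also applies to every unilateral weighted shift $K$ with non-zero weights. Indeed, if $p$ has degree $n\ge1$, then the last non-zero entry in column $j$ of $p(K)-p(K)^*$ is in row $j+n$, so this matrix has infinite rank. In contrast, the classical Volterra operator has rank-one real part. By Theorem~\ref{rigidity} it lies in no irreducible triangular algebra.
\end{example}

The next example answers the question of Marcoux, Radjavi and Rosenthal \cite{MRR}.

\begin{example}
\emph{There is a maximal triangular algebra containing two trace class operators which have no common non-trivial invariant subspace.}

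Let $Ke_j=2^{-j}e_{j+1}$ on $\ell^2$, for $j\ge0$. By Donoghue's theorem \cite{Donoghue}, the non-trivial invariant subspaces of $K$ are the spaces $\M_n=\overline{\operatorname{span}}\{e_j:j\ge n\}$ for $n\ge1$. By Example~\ref{shift}, $K$ lies in an irreducible maximal triangular algebra $\T$. Its diagonal $\D$ is diffuse, so $\D e_0$ has uncountable dimension. Choose $d\in\D$ such that $d^*e_0$ is not finitely supported. Then $\ip{dKe_j}{e_0}\ne0$ for arbitrarily large $j$, and so $dK$ leaves no $\M_n$ with $n\ge1$ invariant. The operators $K,dK\in\T$ are as required.
\end{example}

\begin{example}
\emph{Having a triangular form is not invariant under similarity.}

Consider the $4\times4$ matrices over the Volterra nest algebra $\alg\{N_t\}$ whose entries above the diagonal are compact. They form an algebra. A self-adjoint element has all its entries in $L^\infty[0,1]$, and its off-diagonal entries are compact, hence zero. So the algebra is triangular. It is contained in one of the finite-multiplicity algebras of Orr \cite{Orr95} (see \cite[Section~2]{Orr16}). It contains $X_0$, which is similar to the operator $X$ of Theorem~\ref{counterexample}.
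\end{example}

\begin{example}
\emph{Every operator without a non-trivial hyperinvariant subspace has a triangular form.}

This is clear for scalars, so let $X$ be non-scalar. Suppose $p$ is non-constant and $p(X)$ has finite-rank imaginary part. If $p(X)$ is a scalar, then $X$ has an eigenspace, which is hyperinvariant. If not, then $p(X)$ has a non-trivial hyperinvariant subspace, as does every non-scalar operator whose imaginary part lies in a Schatten class \cite[Chapter~6]{RR}. That subspace is also hyperinvariant for $X$. So if $X$ has no such subspace, Theorem~\ref{existence} applies. In particular, a counterexample to the invariant subspace problem would satisfy Schur's theorem in the sense of Kadison and Singer.
\end{example}

\end{document}
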